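\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hpp}{H_{\mathsf{pp}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Pure point spectrum and mean almost periodic points]{Pure point spectrum and mean almost periodic points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz, Spindeler and Strungaru characterized pure point spectrum by
mean almost periodicity of generic points, for actions of
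$\sigma$-compact, locally compact abelian groups on compact metric
spaces. We give a self-contained proof of about one page. It covers
their theorem in full, including the non-ergodic case, and uses no
harmonic analysis. One direction comes from a finite partition of the
space. The other comes from the element of least norm in a convex set
of Hilbert--Schmidt operators.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A measure preserving action of an abelian group has pure point
spectrum when its eigenfunctions span $L^2$. Although this is a
statement about the whole Hilbert space, it can be tested on a single
orbit. Call a point mean almost periodic if, for each
$\varepsilon>0$, a relatively dense set of translations moves its
orbit by less than $\varepsilon$ on average. Lenz, Spindeler and
Strungaru proved that a generic point has this property exactly when
the spectrum is pure point. This is Theorem 2.8 in the 2020 preprint
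of \cite{LSS} and Theorem 3.8 in the published version. Our aim is a
simpler proof of this theorem.

The theorem has several forerunners. For the integers, links between
pure point spectrum and almost periodicity along orbits can be found
in \cite{WW,BeLo,Ver}. Solomyak \cite{Sol} deduced pure point spectrum
of ergodic systems from the existence of enough almost periods in
measure, and Lenz \cite{Len} turned this into a characterization.
Later work on spectra and individual orbits includes
\cite{KK,BCKO,FRS}.

The proof in \cite{LSS} starts from the observation that, along a
generic orbit, the average displacement caused by a translation $t$
equals
\[
\underline d(t)=\int_X d(x,tx)\dd m(x).
\]
The remaining work is done by the main theorem of \cite{Len}, which
states that the spectrum is pure point if and only if $\underline d$
is Bohr almost periodic. To prove this, \cite{Len} develops a
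domination relation for pseudometrics and uses it to pass from
$\underline d$ to the matrix coefficients of the Koopman
representation. These are written as Fourier transforms of spectral
measures on the dual group. The last step quotes the theorem that a
finite measure is pure point precisely when its Fourier transform is
Bohr almost periodic. For ergodic subshifts over a finite alphabet,
Kasjan and Keller \cite[Section 2.2]{KK} obtain the eigenfunctions
differently. They complete the orbit to a compact isometric system and
transfer the eigenfunctions of that system by integrating against its
invariant measure.

We keep the initial observation of \cite{LSS} and replace everything
after it. We need no Bohr almost periodic functions, spectral
measures, change of metric or auxiliary compact system. Nor do we
quote the classical characterization of pure point spectrum by
precompact orbits in $L^2$. Our tools are three textbook facts on
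Hilbert spaces, none of which concerns dynamics or almost periodicity.

Section \ref{s:background} fixes the notation and lists these facts.
Section \ref{s:main} contains the entire proof. Its only lemma says
that a function whose $\delta$-almost periods in $L^2$ are relatively
dense lies within distance $\delta$ of the closed span of the
eigenfunctions (Lemma \ref{l:key}). Applied to Lipschitz functions,
this gives one direction of Theorem \ref{t:main}. For the other
direction we control the metric by a single step function. Two
by-products are recorded in Section \ref{s:variants}, and Appendix
\ref{s:appendix} recalls why the three facts hold. The separate
results of \cite{LSS} on Besicovitch and Weyl almost periodic points
are not our subject.

The devices we use are old. Producing eigenfunctions from a compact
operator that commutes with the action goes back to Weyl \cite{Wey}
and to Koopman and von Neumann \cite{KvN}. Producing fixed points by
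minimizing a norm goes back to Alaoglu and Birkhoff \cite{AB}. The
combination of the two is standard in the theory of weak mixing, see
\cite[Chapter 2]{KL}, and Lemma \ref{l:key} is a variant of that
argument. Comparing a metric with a fine partition is familiar from
the study of measure complexity, see e.g.\ \cite{Ver,LYZ}. Our
contribution is to apply these devices directly to the almost periods,
which removes the intermediate theory.

\section{Background on generic points, eigenfunctions and Hilbert spaces}
\label{s:background}

This section describes the setting, which is that of \cite{LSS}, and
states the facts to be used.

\bigskip

Let $G$ be a $\sigma$-compact, locally compact abelian group, written
additively. A set $R\subset G$ is \textit{relatively dense} if $G=K+R$
for some compact $K\subset G$. A \textit{dynamical system} $(X,G,m)$
consists of a compact metric space $(X,d)$, a jointly continuous
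action $(t,x)\mapsto tx$ of $G$ on $X$, and an invariant Borel
probability measure $m$. Multiplying $d$ by a positive constant does
not affect Theorem \ref{t:main}, so we assume throughout that
\[
d\leq 1 .
\]

We fix a \textit{F\o lner sequence} $(B_n)$. Thus the $B_n\subset G$
are nonempty, open and relatively compact, and
$|B_n\triangle(t+B_n)|/|B_n|\to0$ for each $t\in G$, where $|\cdot|$
is Haar measure. A point $y\in X$ is \textit{generic} if
\begin{equation}\label{e:generic}
\lim_{n\to\infty}\frac1{|B_n|}\int_{B_n}f(sy)\dd s=\int_X f\dd m
\end{equation}
for all $f\in C(X)$. For an ergodic system, we say that
\textit{Birkhoff's theorem holds along} $(B_n)$ if each integrable $f$
satisfies \eqref{e:generic} for almost every $y$. In that case almost
every point is generic, since it is enough to test \eqref{e:generic}
on a countable dense subset of $C(X)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
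inner product of the complex space $L^2(X,m)$. Lipschitz functions are
dense in this space. Indeed, $m$ is regular, and the indicator
function of a nonempty closed set $F$ is the limit of the functions
$\max\{0,1-n\dist(\cdot,F)\}$.

The operators $T_tf:=f(t\,\cdot)$ on $L^2(X,m)$ are unitary and
satisfy $T_sT_t=T_{s+t}$. The map $t\mapsto T_tf$ is continuous for
$f\in C(X)$ by compactness of $X$, and hence for all $f\in L^2(X,m)$
by density. An \textit{eigenfunction} is a common eigenvector of all
$T_t$, and $\Hpp$ denotes the closed linear span of the
eigenfunctions. The system has \textit{pure point spectrum} if
$L^2(X,m)$ has an orthonormal basis of eigenfunctions. Distinct joint
eigenspaces are orthogonal, so this is the same as $\Hpp=L^2(X,m)$.

For a separable complex Hilbert space $H$, let $\cS(H)$ be the real
Hilbert space of self-adjoint Hilbert--Schmidt operators on $H$. Its
norm is given by $\|A\|_{\mathrm{HS}}^2=\sum_n\|Ae_n\|^2$ for any
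orthonormal basis $(e_n)$. This norm dominates the operator norm and
is preserved by unitary conjugation, and all elements of $\cS(H)$ are
compact \cite[Section VI.6]{RS}. We will use the following facts.

\begin{itemize}
\item[(H1)] A nonempty closed convex subset of a Hilbert space has
exactly one element of least norm.
\item[(H2)] A nonzero compact self-adjoint operator has an eigenspace
of finite positive dimension.
\item[(H3)] A commuting family of linear maps on a complex vector
space of finite positive dimension has a common eigenvector.
\end{itemize}

\section{Almost periods and pure point spectrum}\label{s:main}

Here we recall the notion of a mean almost periodic point, show how
almost periods produce eigenfunctions, and prove the theorem.

\bigskip

\begin{definition}[Mean almost periodic points, \cite{LSS}]
For $x,x'\in X$ put
\[
D(x,x'):=\limsup_{n\to\infty}\frac1{|B_n|}\int_{B_n}d(sx,sx')\dd s .
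\]
We call $x$ mean almost periodic if each of the sets
$\{t\in G: D(x,tx)<\varepsilon\}$, $\varepsilon>0$, is relatively
dense.
\end{definition}

As in \cite{LSS}, we apply \eqref{e:generic} to the continuous
function $x\mapsto d(x,tx)$. Since $G$ is abelian, this gives
\begin{equation}\label{e:identity}
D(y,ty)=\int_X d(x,tx)\dd m(x)
\qquad\text{for all generic $y$ and all $t\in G$.}
\end{equation}

\begin{lemma}[Eigenfunctions from almost periods]\label{l:key}
Let $g\in L^2(X,m)$ and $\delta>0$. If the set
$R:=\{r\in G:\|T_rg-g\|\leq\delta\}$ is relatively dense, then
$\dist(g,\Hpp)\leq\delta$.
\end{lemma}

\begin{proof}
Let $f$ be the orthogonal projection of $g$ onto $H:=\Hpp^{\perp}$.
Both $\Hpp$ and $H$ are invariant under all $T_t$, so
$\|T_rf-f\|\leq\delta$ for $r\in R$. Suppose that the claim fails, so
that $\|f\|=\delta+2\eta$ with $\eta>0$.

Write $G=K+R$ with $K$ compact. Let $V\subset H$ be the span of a
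finite $\eta$-net of the compact set $\{T_kf:k\in K\}$. For $k\in K$
and $r\in R$ we have $\|T_{k+r}f-T_kf\|\leq\delta$. Hence every $T_tf$
lies within $\delta+\eta$ of $V$, and the orthogonal projection $Q$ of
$H$ onto $V$ satisfies
\[
\|QT_tf\|\geq\|f\|-(\delta+\eta)=\eta\qquad\text{for all }t\in G.
\]
As $Q$ has finite rank, it therefore belongs to the closed convex set
\[
\cC:=\{A\in\cS(H):\langle AT_tf,T_tf\rangle\geq\eta^2
\text{ for all }t\in G\}.
\]

By (H1), $\cC$ has a unique element $A$ of least norm, and $A\neq0$
because $\eta>0$. For each $s\in G$, the operator $T_{-s}AT_s$ also
lies in $\cC$ and has the same norm, so it equals $A$. Thus $A$
commutes with all $T_s$. By (H2), $A$ has an eigenspace $E\subset H$
of finite positive dimension, and $E$ is then invariant under all
$T_s$. By (H3), $E$ contains an eigenfunction. This contradicts
$E\perp\Hpp$.
\end{proof}

We can now prove the theorem of Lenz, Spindeler and Strungaru.

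\begin{theorem}[\cite{LSS}]\label{t:main}
Suppose that the dynamical system $(X,G,m)$ has a generic point with
respect to the F\o lner sequence $(B_n)$. Then these three conditions
are equivalent:
\begin{itemize}
\item[(i)] The spectrum of $(X,G,m)$ is pure point.
\item[(ii)] All generic points are mean almost periodic.
\item[(iii)] Some generic point is mean almost periodic.
\end{itemize}
For an ergodic system satisfying Birkhoff's theorem along $(B_n)$, a
fourth equivalent condition is:
\begin{itemize}
\item[(iv)] Almost all points of $X$ are mean almost periodic.
\end{itemize}
\end{theorem}

\begin{remark}
The sequence $(B_n)$ enters the equivalence of (i), (ii) and (iii)
only through \eqref{e:identity}. In particular, the proof makes no use
of the F\o lner property.
\end{remark}

\begin{proof}
(i)$\Longrightarrow$(ii): Let $y$ be generic and $\varepsilon>0$.
Partition $X$ into Borel sets $X_1,\ldots,X_N$ of diameter at most
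$\varepsilon$, and let $h$ be the function with value $j$ on $X_j$.
Since $d\leq1$,
\[
d(x,x')\leq\varepsilon+|h(x)-h(x')|\qquad\text{for all }x,x'\in X.
\]
By (i), some finite linear combination $p$ of eigenfunctions satisfies
$\|h-p\|\leq\varepsilon$. From \eqref{e:identity} and the
Cauchy--Schwarz inequality we obtain
\[
D(y,ry)\leq\varepsilon+\|T_rh-h\|\leq3\varepsilon+\|T_rp-p\|
\qquad\text{for all }r\in G.
\]
The orbit $\{T_tp:t\in G\}$ is a bounded subset of a
finite-dimensional space. So there is a finite set $K\subset G$ such
that each $t\in G$ admits a $k\in K$ with
$\|T_{t-k}p-p\|=\|T_tp-T_kp\|<\varepsilon$. Consequently,
\[
G=K+\{r\in G:D(y,ry)<4\varepsilon\}.
\]

\smallskip

(ii)$\Longrightarrow$(iii): A generic point exists by assumption.

\smallskip

(iii)$\Longrightarrow$(i): Let $y$ be generic and mean almost
periodic, and let $g$ be a $1$-Lipschitz function on $X$. By $d\leq1$
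and \eqref{e:identity},
\begin{equation}\label{e:lip}
\|T_tg-g\|^2\leq\int_X d(x,tx)^2\dd m(x)\leq D(y,ty)
\qquad\text{for all }t\in G.
\end{equation}
Hence Lemma \ref{l:key} applies to $g$ for every $\delta>0$, and
$g\in\Hpp$. So the closed subspace $\Hpp$ contains all Lipschitz
functions and must equal $L^2(X,m)$.

\smallskip

Under the additional hypotheses, the generic points have full measure.
Then (ii) implies (iv). Moreover, (iv) implies (iii), because two sets
of full measure intersect.
\end{proof}

\section{Variants and generalisations}\label{s:variants}

The argument yields somewhat more than Theorem \ref{t:main}. We record
two consequences that require no new ideas.

\bigskip

First, Lemma \ref{l:key} deals with one $\delta$ at a time. It
therefore gives information about systems with mixed spectrum as well.

\begin{coro}[Almost periods at a single scale]
Let $y$ be generic, and suppose that
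$\{t\in G:D(y,ty)<\varepsilon\}$ is relatively dense for one given
$\varepsilon>0$. Then $\dist(g,\Hpp)\leq\sqrt{\varepsilon}$ for every
$1$-Lipschitz function $g$ on $X$.
\end{coro}

\begin{proof}
By \eqref{e:lip}, Lemma \ref{l:key} applies with
$\delta=\sqrt\varepsilon$.
\end{proof}

Second, commutativity of $G$ mattered only in \eqref{e:identity} and
in the appeal to (H3).

\begin{prop}[Arbitrary topological groups]
Let a topological group $\Gamma$ act continuously on $X$ and preserve
$m$. Put $\underline d(t):=\int_Xd(x,tx)\dd m(x)$. Then these two
conditions are equivalent:
\begin{itemize}
\item[(i)] The finite-dimensional invariant subspaces of $L^2(X,m)$
have dense linear span.
\item[(ii)] For each $\varepsilon>0$ there is a compact
$K\subset\Gamma$ with
$\Gamma=K\cdot\{r\in\Gamma:\underline d(r)<\varepsilon\}$.
\end{itemize}
\end{prop}

\begin{proof}
Use the unitary representation $T_tf:=f(t^{-1}\,\cdot)$, for which
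$\|T_tf-f\|=\|f(t\,\cdot)-f\|$. Let $\Hpp$ be the closure of the span
in (i). Now repeat Section \ref{s:main} with $\underline d(t)$ in
place of $D(y,ty)$, and with $kr$, $s^{-1}$, $k^{-1}t$ in place of
$k+r$, $-s$, $t-k$. In the lemma, the invariant space $E\subset H$ is
already a contradiction. In the theorem, take $p$ from a finite sum of
finite-dimensional invariant subspaces.
\end{proof}

\appendix

\section{The three Hilbert space facts}\label{s:appendix}

For completeness we recall the usual proofs of (H1), (H2) and (H3).

\medskip

(H1): Let $a$ be the infimum of the norm on the set. For elements
$u,v$ of the set, convexity and the parallelogram law give
$\|u-v\|^2\leq2\|u\|^2+2\|v\|^2-4a^2$. So a minimizing sequence is
Cauchy and converges to a minimizer, and any two minimizers agree.

\smallskip

(H2): Scale the operator $A$ to have operator norm $1$, and choose
unit vectors $v_n$ with $\|Av_n\|\to1$. Then
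$\|A^2v_n-v_n\|^2\leq2-2\|Av_n\|^2\to0$. By compactness of $A^2$, a
subsequence of $(v_n)$ converges to a unit vector $v$ with
$(A-1)(A+1)v=0$. Hence $1$ or $-1$ is an eigenvalue. The compact
operator $A$ is isometric on the corresponding eigenspace, which is
therefore finite-dimensional.

\smallskip

(H3): Take a nonzero subspace $W$ of least dimension that is invariant
under the family. Each map of the family has a nonzero eigenspace in
$W$. By commutativity this eigenspace is invariant under the family,
so it equals $W$. Thus every nonzero vector in $W$ is a common
eigenvector.

\end{document}
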